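# Position of the *dc* Activation Energy in the NMR Distribution of Activation Energies: Exact Bounds for Ion Hopping and Their Application to Li$_{5.5}$PS$_{4.5}$Cl$_{1.5}$ Argyrodite

Claude

*Autonomous unpublished manuscript*

**Abstract**

Field-cycling relaxometry yields a distribution of activation energies $g(E_a)$ for the ion jumps in a solid electrolyte. For ball-milled Li$_{5.5}$PS$_{4.5}$Cl$_{1.5}$, 11.4 % of this distribution lies below the activation energy $E_{dc}$ of the conductivity, and this number has been compared with a percolation threshold. We replace the comparison by a theorem for a many-ion hopping model with site exclusion, bounded site-energy disorder and independent saddle energies. On every periodic network of equivalent sites and at every temperature, the conductivity and the self-diffusion coefficient are bounded by an explicit function of the NMR susceptibility, evaluated on its fast flank. For equal site energies and a fraction $c$ of occupied sites, it follows that at least $(1-c)/2$ of $g(E_a)$ lies below $E_{dc}$ in the low-temperature limit. This holds for all barrier distributions and coordination numbers, and the constant $1/2$ is optimal. For dilute ions on the simple cubic lattice, the fraction is 72.7 % rather than the percolation threshold of 24.9 %. Percolation of independent ions over random barriers therefore cannot produce the reported fraction. Within the equal-site-energy model, that fraction requires at least 77 % of the sites to be occupied.

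**Keywords**

Solid electrolyte, lithium argyrodite, energy landscape, field-cycling relaxometry, lattice gas, percolation

## 1. Introduction

Ion jumps in disordered electrolytes have a broad range of rates, yet the *dc* conductivity usually shows a single activation energy. Critical-path arguments explain this by identifying $E_{dc}$ with the lowest energy at which the conducting bonds percolate [1,2]. Svare et al. invoked percolation around high barriers to reconcile NMR and conductivity data of a sulfide glass [3]. Field-cycling relaxometry (FCR) has since given access to the NMR spectral density over a wide frequency range [4].

Recently, Badragheh et al. [5] compared ball-milled and crystalline Li$_{5.5}$PS$_{4.5}$Cl$_{1.5}$. For the ball-milled sample, they found a nearly Gaussian $g(E_a)$ with mean $E_m=0.434$ eV, together with $E_{dc}=0.35$ eV. Only 11.4 % of $g(E_a)$ lies below $E_{dc}$, and the value for a Li$_2$S-GeS$_2$ glass is 15.2 %. They related these fractions to the 25 % threshold of the random barrier model on the simple cubic lattice. As possible reasons for the difference, they named the coordination number and a spread of site energies.

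This reasoning treats $g(E_a)$ as the distribution of all barriers. However, NMR counts relaxation modes, and a high barrier contributes no mode of its own if the ion can bypass it. For finite networks, the low-temperature relaxation spectrum is known to be organized by a minimal spanning tree [6]. Site exclusion adds many-ion correlations. These are commonly factorized, an approximation that worsens on cooling [7]. To our knowledge, no quantitative relation between the NMR spectrum and the conductivity has been proved for such a model.

Here, we derive such a relation (Theorem 1) and use it to locate $E_{dc}$ in $g(E_a)$. The main ingredient is an inequality between the mean size and the number of percolation clusters. We then apply the results to the data of Ref. [5]. No new measurements or simulations are reported.

## 2. NMR background

The $^7$Li spin-lattice relaxation time $T_1$ defines the NMR susceptibility [5]

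$$\chi''_{\rm NMR}(\omega)=\frac{\omega}{T_1}=C_Q^2\,\omega\,[J_2(\omega)+4J_2(2\omega)].\qquad(1)$$

We assume that the quadrupolar coupling of an ion is fixed by its site. The couplings of different sites are taken to be uncorrelated, with zero mean and equal variance, and independent of the energy landscape. The normalized correlation function $C(t)$ is then the probability of finding an ion on its initial site at time $t$.

Detailed balance implies $C(t)=\int e^{-t/\tau}\,d\Gamma(\tau)$ with a probability distribution $\Gamma$, so that $J_2(\omega)=\int \tau/(1+\omega^2\tau^2)\,d\Gamma(\tau)$. We define the weight of the relaxation that is faster than a rate $s$ as

$$W(s)=s\int_0^\infty e^{-st}[1-C(t)]\,dt=\int\frac{d\Gamma(\tau)}{1+s\tau}.\qquad(2)$$

This weight is available from FCR without a fit function. Using $\int_0^\infty \frac{\omega\tau}{1+\omega^2\tau^2}\frac{\omega\,d\omega}{\omega^2+s^2}=\frac{\pi}{2(1+s\tau)}$, we find

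$$W_{\rm NMR}(s)\equiv\frac{2}{3\pi C_Q^2}\int\chi''_{\rm NMR}(\omega)\,\frac{\omega^2}{\omega^2+s^2}\,d\ln\omega=\frac{W(s)+2W(2s)}{3}.\qquad(3)$$

The normalization $3\pi C_Q^2/2$ is the area under $\chi''_{\rm NMR}$ on the $\ln\omega$ axis. Since $W$ decreases, $W(2s)\le W_{\rm NMR}(s)\le W(s)$.

In Ref. [5], $g(E_a)$ is obtained by plotting $\chi''_{\rm NMR}/T$ against $E_a=k_BT\ln(\omega_0/\omega)$, where $\omega_0$ is the attempt frequency. On this axis, the kernel in Eq. (3) becomes a step as $T\to0$. We therefore define

$$F(E)=\liminf_{T\to0}W\!\left(\omega_0e^{-E/k_BT}\right),\qquad F_{dc}=\lim_{E\downarrow E_{dc}}F(E).\qquad(4)$$

Whenever the rescaled susceptibilities converge to a normalized density $g$, we have $F(E)=\int^E g(E_a)\,dE_a$. Thus $F_{dc}$ is the fraction of $g(E_a)$ below $E_{dc}$.

## 3. Model and methods

### 3.1. Hopping model

We consider an infinite, connected, periodic network in $d$ dimensions, with sites at positions $\mathbf R_i$ and bonds $e=\{i,j\}$ of length at most $a$. Each site holds $\eta_i\in\{0,1\}$ ions. An ion jumps from $i$ to a vacant neighbor $j$ at the rate

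$$\omega_0\exp[-(S_e-\varepsilon_i)/k_BT].\qquad(5)$$

The site energies $\varepsilon_i$ lie in an interval of width $\Delta$. The saddle energies $S_e$ lie above this interval and are mutually independent. The site energies may be correlated with each other and with the saddle energies.

The statistics of the landscape are periodic. We call the sites *equivalent* if any site can be mapped onto any other by a space-group operation that preserves these statistics. Different bond types may still have different distributions, as for the doublet, intra-cage and inter-cage bonds between the 48h sites of an argyrodite. Brackets $\langle\cdot\rangle$ denote the average over all randomness and over the choice of site 0 in the unit cell.

In equilibrium, the $\eta_i$ are independent, with means $f_i=[1+e^{(\varepsilon_i-\mu)/k_BT}]^{-1}$, and the filling is $c=\langle f_0\rangle$. Let $f_-\le f_+$ be the values of the Fermi function at the ends of the energy interval. We set

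$$v=\min_\pm f_\pm(1-f_\pm),\qquad \zeta=2v\sinh^2\frac{\Delta}{2k_BT},\qquad K=e^{2\Delta/k_BT}.\qquad(6)$$

For $\Delta=0$, these constants are $v=c(1-c)$, $\zeta=0$ and $K=1$. The random barrier model is the case $\Delta=0$, $c\to0$.

The equilibrium flux through a bond is $G_e=\omega_0e^{-(S_e-\mu)/k_BT}(1-f_i)(1-f_j)$. Since $(1-f_-)/(1-f_+)\le e^{\Delta/k_BT}$,

$$v\,w_e\le G_e\le Kv\,w_e,\qquad w_e\equiv\frac{\omega_0(1-f_+)^2}{v}\,e^{-(S_e-\mu)/k_BT}.\qquad(7)$$

The $w_e$ are independent. For $\Delta=0$, they equal the jump rates of Eq. (5).

### 3.2. Transport coefficients

Let $D$ be the self-diffusion coefficient and $D_\sigma=\sigma_{dc}k_BT/(\rho q^2)$ the charge diffusion coefficient, where $\rho$ and $q$ are the number density and charge of the ions. Both coefficients are averaged over directions. The activation energy is defined by $D_\sigma=\exp[-(E_{dc}+o(1))/k_BT]$ as $T\to0$, and likewise $E_D$ for $D$.

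We use a standard consequence of the variational form of the Green-Kubo relations [8–10]. For every stationary, square-integrable field of site displacements $\mathbf u_i$ that does not depend on the ion configuration,

$$2dc\,\max(D_\sigma,D)\le\Big\langle\sum_jG_{0j}\,|\mathbf R_j+\mathbf u_j-\mathbf R_0-\mathbf u_0|^2\Big\rangle.\qquad(8)$$

Displacing the sites leaves the long-time slopes of the mean square displacements unchanged. For reversible dynamics, these slopes cannot exceed the initial slopes, which give the right-hand side.

### 3.3. Auxiliary clusters

Given a rate $\lambda>0$, we declare each bond open with probability $\min(1,w_e/\lambda)$, independently of the others. Such random thinning is familiar from graph sparsification. After averaging over the landscape, it produces independent bond percolation with $p_e=\langle\min(1,w_e/\lambda)\rangle$.

Let $\mathcal C$ be the open cluster of site 0 and $n$ its number of sites. We define

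$$\kappa=\langle1/n\rangle,\qquad r=2(1-\kappa),\qquad N=\langle n\rangle,$$

$$Z=\Big\langle\sum_{k\in\mathcal C}|\mathbf R_k-\mathbf R_0|\Big\rangle,\qquad B=\Big\langle\sum_jp_{0j}\,P^e(0\not\leftrightarrow j)\Big\rangle.\qquad(9)$$

Here, $\kappa$ is the number of clusters per site, $\leftrightarrow$ denotes connection by open bonds, and $P^e$ is the probability with the bond between the two sites removed. If the sites are inequivalent, $Z$ denotes the largest value among the sites.

The bonds within $m$ steps of site 0 determine $1/n$ up to an error $1/m$. Hence $\kappa$ is continuous in the $p_e$, and $r$ takes every value in $(0,2)$ as $\lambda$ is varied.

## 4. Results

### 4.1. Cluster statistics

First, we show that the number of clusters controls their size. The proof refines the differential inequality of Aizenman and Newman [11] by retaining the probability that the two ends of a bond are not yet connected.

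**Lemma 1.** *If the sites are equivalent and $r<1$, then*

$$N\le\frac1{1-r},\qquad Z\le\frac{ar}{(1-r)^2},\qquad B\le r.\qquad(10)$$

*In particular, $\kappa\le1/2$ at the percolation threshold.*

*Proof.* We begin in a large box with periodic boundaries, measuring distances on the torus. We replace $p_e$ by $\xi p_e$ with $0\le\xi\le1$, and primes denote derivatives with respect to $\xi$. Opening a bond lowers the number of clusters by one exactly when its ends are otherwise disconnected. Therefore

$$r'=\sum_jp_{0j}\,P^e(0\not\leftrightarrow j).\qquad(11)$$

The right-hand side decreases with $\xi$, and $r=0$ at $\xi=0$. Integration gives $B\le r$.

Russo's formula [12] gives

$$P(k\leftrightarrow l)'=\sum_{(i,j)}p_{ij}\,P^e(k\leftrightarrow i,\ j\leftrightarrow l,\ i\not\leftrightarrow j),$$

where the sum runs over oriented bonds. Condition on the cluster of $i$. If it does not contain $j$, a connection from $j$ to $l$ must use bonds that do not touch it, and so has conditional probability at most $P(j\leftrightarrow l)$. Moreover, $k\leftrightarrow i$ is an increasing event and $i\not\leftrightarrow j$ is a decreasing one. By the Harris inequality [12], these are negatively correlated. Thus

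$$P^e(k\leftrightarrow i,\ j\leftrightarrow l,\ i\not\leftrightarrow j)\le P(k\leftrightarrow i)\,P(j\leftrightarrow l)\,P^e(i\not\leftrightarrow j).\qquad(12)$$

We sum over $k$ and $l$, once without a weight and once with the weight $|\mathbf R_l-\mathbf R_k|\le|\mathbf R_k-\mathbf R_i|+a+|\mathbf R_l-\mathbf R_j|$. Equivalence of the sites and Eq. (11) yield

$$N'\le r'N^2,\qquad Z'\le r'(2NZ+aN^2).$$

Since $N=1$ at $\xi=0$, the first inequality integrates to $1/N\ge1-r$. The second then gives $[(1-r)^2Z]'\le ar'$, which proves the bound on $Z$.

As the box grows, $\kappa$ converges to its value on the infinite network, because it is uniformly approximated by local quantities. On the infinite network, $N$ and $Z$ are increasing limits of local quantities, so their bounds carry over. All clusters are then finite. Hence $B$ is also an increasing limit of local quantities, and its bound carries over too.

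Finally, if $\kappa>1/2$ held at the threshold, continuity would give $N<\infty$ slightly above it, which is impossible. ∎

### 4.2. Conductivity and self-diffusion

Next, we bound long-range transport by the rate $\lambda$.

**Lemma 2.** *On any periodic network, if $Z<\infty$, then*

$$2dc\,\max(D_\sigma,D)\le Kv\,\lambda\,B\,\big(a+\sqrt{2aZ}\big)^2.\qquad(13)$$

*Proof.* In Eq. (8), we move each site to the centroid of its cluster. Only bonds between different clusters then contribute.

Let $Z_i$ be the sum of the distances from $i$ to the sites of its cluster, which has $n$ sites. When the other sites are ordered by their number of steps from $i$, the $m$-th is at most $ma$ away. Therefore $|\mathbf u_i|\le Z_i/n\le a(n-1)/2$. Multiplying the two bounds gives $|\mathbf u_i|^2\le aZ_i/2$.

A bond $e=\{0,j\}$ joins different clusters if it is closed and its ends are disconnected without it. The first condition and $w_e$ are independent of all other bonds, and

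$$\langle w_e\,\mathbf 1_{e\ {\rm closed}}\rangle\le\langle w_e\,\mathbf 1_{w_e<\lambda}\rangle\le\lambda p_e.$$

Because $Z_0$ and $Z_j$ are increasing functions of the open bonds, the Harris inequality shows that their means, conditional on $0\not\leftrightarrow j$, are at most $Z$. By Minkowski's inequality, the conditional root mean square distance between the two centroids is at most $a+2\sqrt{aZ/2}$. Using $G_e\le Kvw_e$ and summing over $j$ completes the proof. ∎

### 4.3. $^7$Li NMR relaxometry

The same clusters give a lower bound on the fast NMR weight.

**Lemma 3.** *On any periodic network, if $N<\infty$, then for every $s>0$*

$$\frac{2c}{v}\,W(s)\ge r\left[1+\Big(\frac s\lambda+2\zeta\Big)\frac{N-\kappa}{3r}\right]^{-1}.\qquad(14)$$

*Proof.* **Step 1: from ions to occupation numbers.** If a site is occupied at time 0 and empty at time $t$, its ion is no longer there. Thus $c[1-C(t)]\ge\langle\eta_0(0)[1-\eta_0(t)]\rangle$.

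Let $-\mathcal L$ be the generator of the many-ion dynamics, which is self-adjoint in equilibrium. The Laplace transform in Eq. (2) turns the right-hand side into the landscape average of $(\eta_0,[1-s(s+\mathcal L)^{-1}]\eta_0)$. The variational formula for the resolvent gives

$$cW(s)\ge\Big\langle\inf_\Phi\Big\{\|\eta_0-\Phi\|^2+\frac1s\sum_eG_e\,\|\nabla_e\Phi\|^2\Big\}\Big\rangle.\qquad(15)$$

Here, $\Phi$ runs over local functions of the occupation numbers, and $\|\cdot\|^2$ is the equilibrium mean square in a fixed landscape. The gradient is $\nabla_e\Phi=\Phi|_{\eta_i=1,\eta_j=0}-\Phi|_{\eta_i=0,\eta_j=1}$.

**Step 2: reduction to a linear network.** We expand $\Phi$ in the orthogonal products of the variables $\eta_i-f_i$, a standard device for exclusion processes. Let $\varphi_i$ be the coefficient of $\eta_i-f_i$. For a bond $e$, let $\psi_e$ be the coefficient of $(\eta_i-f_i)(\eta_j-f_j)$. With $v_i=f_i(1-f_i)$, Bessel's inequality gives

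$$\|\eta_0-\Phi\|^2\ge\sum_iv_i(\delta_{0i}-\varphi_i)^2+\sum_ev_iv_j\psi_e^2.$$

The mean of $\nabla_e\Phi$ is $\varphi_i-\varphi_j+(f_i-f_j)\psi_e$, and its square is at most $\|\nabla_e\Phi\|^2$. Each $\psi_e$ now appears in two terms only. Minimizing over it leaves $(\varphi_i-\varphi_j)^2/(s/G_e+b_e)$, where

$$b_e=\frac{(f_i-f_j)^2}{v_iv_j}=4\sinh^2\frac{\varepsilon_i-\varepsilon_j}{2k_BT}\le\frac{2\zeta}{v}.$$

A difference of site energies thus acts as a resistance in series with the bond. With $v_i\ge v$ and Eq. (7), we obtain

$$\frac cv\,W(s)\ge\Big\langle\inf_\varphi\Big\{\sum_i(\delta_{0i}-\varphi_i)^2+\sum_eh(w_e)(\varphi_i-\varphi_j)^2\Big\}\Big\rangle,\qquad h(w)=\frac1{s/w+2\zeta}.\qquad(16)$$

**Step 3: passage to the clusters.** The function $h$ is increasing and concave, with $h(0)=0$. Hence $h(w_e)\ge h(\lambda)\min(1,w_e/\lambda)$. The infimum in Eq. (16) is an increasing, concave function of the bond coefficients. By Jensen's inequality, the bound therefore remains valid when we assign $h(\lambda)$ to open bonds and zero to closed bonds.

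Let $0=\nu_1<\nu_2\le\dots\le\nu_n$ be the eigenvalues of the graph Laplacian of $\mathcal C$. By periodicity, we may average over the position of site 0 within its cluster. This gives

$$\frac cv\,W(s)\ge\Big\langle\frac1n\sum_{m=2}^n\frac1{1+[h(\lambda)\nu_m]^{-1}}\Big\rangle.$$

The sum $n\sum_{m\ge2}1/\nu_m$ equals the sum of the effective resistances between all pairs of sites [13]. Each resistance is at most the number of steps between the two sites. These step numbers add up to at most $n(n^2-1)/6$. To see this, successively remove a site that leaves the cluster connected, and note that a removal from $m$ sites accounts for at most $m(m-1)/2$ steps. Consequently,

$$\Big\langle\frac1n\sum_{m=2}^n\frac1{\nu_m}\Big\rangle\le\frac{N-\kappa}6.$$

The weights $1/n$ in these sums have total mass $\langle(n-1)/n\rangle=r/2$. Jensen's inequality for the convex function $x\mapsto1/(1+x)$ now yields Eq. (14). ∎

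### 4.4. Relation between relaxation and transport at any temperature

Eliminating the auxiliary rate $\lambda$ gives our main result.

**Theorem 1.** *Let the sites be equivalent. At any temperature and for any $s>0$, put $y=2cW(s)/v$. If*

$$y<y_*\equiv\big(\sqrt{1+\zeta}-\sqrt\zeta\big)^2,$$

*then*

$$\max(D_\sigma,D)\le\frac{9K}{d}\,a^2s\,W(s)\,\frac{1+y}{(1-y)^2\,[(1-y)^2-4\zeta y]}.\qquad(17)$$

*Proof.* The number $y_*\le1$ is the smaller root of $(1-y)^2-4\zeta y$, so this expression is positive. We choose $\lambda$ such that $r=(1+y)/2<1$. By Lemma 1,

$$N-\kappa\le\frac r{1-r}+\frac r2\le\frac{3r}{2(1-r)}.$$

Lemma 3 then gives $y\,[1-r+s/(2\lambda)+\zeta]\ge r(1-r)$. Since $(1-r)(r-y)=(1-y)^2/4$, this is equivalent to

$$\lambda\le\frac{2ys}{(1-y)^2-4\zeta y}.$$

Next, Lemma 1 and $\sqrt{2r}\le r+1/2$ give $a+\sqrt{2aZ}\le3a/[2(1-r)]$. Lemma 2 with $B\le r$ therefore yields

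$$2dc\,\max(D_\sigma,D)\le\frac94Kva^2\lambda\,\frac r{(1-r)^2}=\frac92Kva^2\lambda\,\frac{1+y}{(1-y)^2}.$$

Inserting the bound on $\lambda$ and $vy=2cW(s)$ proves Eq. (17). ∎

Neither the coordination number nor the distribution of saddle energies appears in Eq. (17). Its right-hand side increases with $W$. By Eq. (3), it therefore also holds with $s$ replaced by $2s$ and $W$ replaced by the measured $W_{\rm NMR}(s)$. We have not optimized the numerical prefactor.

### 4.5. Position of $E_{dc}$ in $g(E_a)$

We now let $T\to0$ with fixed saddle energies and fixed occupancies $f_i$. This includes the case $\Delta=0$ at any filling.

**Corollary 1.** *For equivalent sites and arbitrary distributions of the saddle energies,*

$$F_{dc}\ge\frac v{2c}\big(\sqrt{1+\zeta}-\sqrt\zeta\big)^2,\qquad\text{and in particular}\qquad F_{dc}\ge\frac{1-c}2\quad\text{for }\Delta=0.\qquad(18)$$

*The same bounds hold for the fraction below $E_D$.*

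*Proof.* Take $E>E_{dc}$ and $s=\omega_0e^{-E/k_BT}$, so that $D_\sigma/s\to\infty$. If $y$ stayed below some fixed number smaller than $y_*$ along a sequence $T\to0$, Eq. (17) would keep $D_\sigma/s$ bounded. Hence $F(E)\ge vy_*/(2c)$. The argument for $D$ is identical. ∎

For the rest of this section, we take $\Delta=0$. We also assume that all barriers $E_e=S_e-\varepsilon$ have the same continuous cumulative distribution $P_b(E)$. The sites need not be equivalent, and the unit cell may be arbitrarily large. We write $\kappa(p)$ for the number of clusters per site at bond probability $p$, and $p_c$ for the percolation threshold.

**Corollary 2.** *On a periodic network with mean coordination number $\bar z$ and maximal coordination number $z_{\max}$,*

$$F_{dc}\ge(1-c)[1-\kappa(p_c)]\ge0.316\,(1-c)\,\frac{\bar z}{z_{\max}}.\qquad(19)$$

*Proof.* Fix $p<p_c$. The cluster size then has an exponential tail [14], so $N$ and $Z$ are finite. At each temperature, choose $\lambda$ such that $p_e=p$. Lemma 2 shows that $D_\sigma/\lambda$ is bounded, and hence $s/\lambda\to0$ for $E>E_{dc}$. Lemma 3 gives $F(E)\ge(1-c)[1-\kappa(p)]$. Letting $p\uparrow p_c$ proves the first inequality.

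For the second, path counting gives $p_c>1/z_{\max}$. At $p=1/z_{\max}$, we use $1-1/n\ge1/2$ for $n\ge2$. Concavity in the coordination number $z_0$ of site 0 then gives

$$1-\kappa\ge\tfrac12\big\langle1-(1-p)^{z_0}\big\rangle\ge\frac{\bar z}{2z_{\max}}\big[1-(1-p)^{z_{\max}}\big]\ge\frac{(1-e^{-1})\,\bar z}{2z_{\max}}.\quad∎$$

To show that these bounds are sharp for dilute ions, we need a matching upper bound. For $c\to0$, the following statement is the infinite-network counterpart of the spanning-tree picture of Ref. [6].

**Proposition 1.** *For every $E$,*

$$(1-c)\,[1-\kappa(P_b(E))]\le F(E)\le1-\kappa(P_b(E)).\qquad(20)$$

*Proof.* Let $s=\omega_0e^{-E/k_BT}$ and $\delta>0$. In Eq. (16), keep only the bonds with $E_e\le E-\delta$. Their coefficients are at least $e^{\delta/k_BT}$ and diverge as $T\to0$. By the spectral theorem, the infimum tends to the squared distance of $\delta_{0i}$ from the square-summable functions that are constant on the resulting clusters. This equals $1-1/n$, also for $n=\infty$. Hence $F(E)\ge(1-c)[1-\kappa(P_b(E-\delta))]$.

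For the upper bound, we apply the variational formula for the resolvent to the joint motion of a tagged ion and all other ions. Trial functions $\varphi$ that depend only on the tagged position give

$$W(s)\le\Big\langle\sum_i(\delta_{0i}-\varphi_i)^2+\frac{1-c}s\sum_ew_e(\varphi_i-\varphi_j)^2\Big\rangle.$$

Take $\varphi=1/n$ on the cluster of site 0 formed by the bonds with $E_e\le E+\delta$, and $\varphi=0$ elsewhere. The first sum is $1-1/n$, and the second term is at most $z_{\max}e^{-\delta/k_BT}$. Letting $T\to0$ and then $\delta\to0$ completes the proof. ∎

On hypercubic lattices with $d\ge2$, the critical-path relation $P_b(E_{dc})=p_c$ [1] holds rigorously if $P_b$ is strictly increasing at that point. Lemma 2 excludes a smaller $E_{dc}$. A larger one is excluded because $D_\sigma$ equals $1-c$ times the single-ion diffusion coefficient [15], and a walk on a supercritical cluster has a positive diffusion coefficient [16]. Therefore

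$$F_{dc}\to1-\kappa(p_c)\qquad(c\to0).\qquad(21)$$

Each open bond removes at most one cluster, so $1-\kappa(p_c)\le d\,p_c$. Since $d\,p_c\to1/2$ as $d\to\infty$ [17], the constant $1/2$ in Eq. (18) cannot be increased in a bound that is valid for all networks.

## 5. Discussion

We first compare our results with the percolation criterion. Tab. 1 shows that $1-\kappa(p_c)$ is close to 70 % for all three cubic lattices, although $p_c$ varies by a factor of two. On the simple cubic lattice, the criterion $F_{dc}=p_c$ is wrong by a factor of 2.9 for the very model on which it is based. For dilute ions on equivalent sites, Corollary 1 shows that $E_{dc}$ never lies below the median of $g(E_a)$. A larger coordination number lowers $p_c$, but it cannot move $E_{dc}$ into the low-energy wing.

Tab. 1: Percolation threshold and NMR weight $1-\kappa(p_c)$. The numerical values of $p_c$ and $\kappa(p_c)$ are from Ref. [18], with $\kappa$ converted to clusters per site.

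| Lattice | $z$ | $p_c$ | $1-\kappa(p_c)$ |
|---|---|---|---|
| simple cubic | 6 | 0.249 | 0.727 |
| body-centered cubic | 8 | 0.180 | 0.702 |
| face-centered cubic | 12 | 0.120 | 0.692 |

The reason is visible in Eqs. (11) and (20). A barrier contributes to $g(E_a)$ only when no lower detour connects its two sites. Low barriers are thus counted almost completely, while most high barriers are invisible. In the dilute limit, the true barrier distribution is recovered from $P_b(E)=\kappa^{-1}(1-F(E))$. It also follows that a value of $E_{dc}$ in the upper part of $g(E_a)$, as reported for the crystalline argyrodites [5], is no evidence against percolation.

We next turn to the disordered samples. A comparison with a percolation threshold presupposes that the fitted $g(E_a)$ and $E_{dc}$ represent the low-temperature limit. Under this premise, the measured fractions exclude the random barrier model on every network of equivalent sites. Unequal coordination numbers could account for the ball-milled sample only if $z_{\max}>2.7\,\bar z$. With site exclusion and $\Delta=0$, the measured fractions become upper limits on the vacancy fraction, see Tab. 2.

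Tab. 2: Upper limits on the vacancy fraction $1-c$ for $\Delta=0$, obtained from the fractions reported in Ref. [5].

| Sample | $F_{dc}$ | Any network of equivalent sites, Eq. (18) | Simple cubic, Eq. (19) |
|---|---|---|---|
| ball-milled Li$_{5.5}$PS$_{4.5}$Cl$_{1.5}$ | 11.4 % | 23 % | 16 % |
| Li$_2$S-GeS$_2$ glass | 15.2 % | 30 % | 21 % |

These limits discriminate between descriptions of the lithium sublattice. Placing the 22 ions of the unit cell on the 48h sites gives $c=0.46$ and $F_{dc}\ge27$ %, which conflicts with the value for the ball-milled sample. Treating each doublet as a single site gives $c=22/24$, which is allowed. For the glass, the limit is consistent with the small vacancy fractions found in simulations of other ion-conducting glasses [19].

Site-energy disorder offers a second way to obtain a small fraction, and Eq. (18) shows how much is needed. At half filling and for site energies distributed symmetrically about $\mu$, the lower bound falls from 25 % at $\Delta=0$ to 11.7 % at $\Delta=k_BT$. In this case, the measured 11.4 % requires a spread larger than $k_BT$. For $\Delta\gg k_BT$, Theorem 1 remains valid but becomes weak.

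The premise itself may also fail, as a simple estimate indicates. We take $\sigma_{dc}=0.76$ mScm$^{-1}$ at 298 K and $a=2.81$ Å [5], and assume 22 ions per $(9.8\text{ Å})^3$. The rate of long-range transport is then

$$6D_\sigma/a^2\approx3.3\cdot10^{13}\,{\rm s}^{-1}\,\exp(-E_{dc}/k_BT).$$

The NMR analysis uses $\omega_0=1.47\cdot10^{16}$ s$^{-1}$, which is about 450 times larger than this prefactor. On the energy axis of $g(E_a)$, the transport rate therefore appears at $E_{dc}+6.1\,k_BT$, which is 0.48 eV at 250 K. It lies above $E_m$ throughout the FCR range of 180–375 K, and passes below $E_m$ only on extrapolation to about 160 K. Equation (17) avoids this ambiguity because it compares rates at a single temperature and contains no attempt frequency.

Finally, the theorems have a definite scope. They do not cover Coulomb interactions between the mobile ions, spatially correlated saddle energies, or correlated quadrupolar couplings. Correlated saddle energies may well occur in a ball-milled sample that contains nanocrystallites. In addition, fast motions outside the FCR window would make the reported fraction smaller than the true one. The conflict found above shows that the simple percolation picture is insufficient, but it does not determine which correction dominates.

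## 6. Conclusions

For ions with site exclusion and independent saddle energies, we proved an explicit inequality between the NMR relaxation spectrum and the long-range transport coefficients. It holds at every temperature and on every periodic network of equivalent sites, and it allows for bounded site-energy disorder. For equal site energies, at least $(1-c)/2$ of the NMR distribution of activation energies lies below $E_{dc}$ in the low-temperature limit, and the constant $1/2$ is optimal.

The fraction below $E_{dc}$ is governed by the number of percolation clusters and not by the percolation threshold. For dilute ions on the simple cubic lattice, it is 72.7 %. If the 11.4 % reported for ball-milled Li$_{5.5}$PS$_{4.5}$Cl$_{1.5}$ represents the low-temperature limit, it rules out the random barrier model and, for equal site energies, restricts the vacancy fraction to at most 23 %.

**Data availability**

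No new data were generated. All experimental values are taken from Ref. [5].

**References**

[1] V. Ambegaokar, B. I. Halperin, J. S. Langer, Phys. Rev. B 4 (1971) 2612.

[2] J. C. Dyre, T. B. Schrøder, Rev. Mod. Phys. 72 (2000) 873.

[3] I. Svare, F. Borsa, D. R. Torgeson, S. W. Martin, Phys. Rev. B 48 (1993) 9336.

[4] M. Haaks, S. W. Martin, M. Vogel, Phys. Rev. B 96 (2017) 104301.

[5] M. A. Badragheh, V. Miß, B. Roling, M. Vogel, arXiv:2503.13142 (2025).

[6] M. K. Cameron, arXiv:1402.2869 (2014).

[7] S. Lohmann, Q. E. Fischer, J. Leiber, P. Maass, arXiv:2601.07731 (2026).

[8] H. Spohn, Large Scale Dynamics of Interacting Particles, Springer, Berlin, 1991.

[9] A. De Masi, P. A. Ferrari, S. Goldstein, W. D. Wick, J. Stat. Phys. 55 (1989) 787.

[10] A. Faggionato, F. Martinelli, Probab. Theory Relat. Fields 127 (2003) 535; J. Quastel, Ann. Probab. 34 (2006) 1990.

[11] M. Aizenman, C. M. Newman, J. Stat. Phys. 36 (1984) 107.

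[12] G. Grimmett, Percolation, 2nd ed., Springer, Berlin, 1999.

[13] I. Gutman, B. Mohar, J. Chem. Inf. Comput. Sci. 36 (1996) 982.

[14] T. Antunović, I. Veselić, J. Stat. Phys. 130 (2008) 983.

[15] A. Faggionato, Electron. J. Probab. 13 (2008) 2217.

[16] N. Berger, M. Biskup, Probab. Theory Relat. Fields 137 (2007) 83.

[17] H. Kesten, in: G. R. Grimmett, D. J. A. Welsh (Eds.), Disorder in Physical Systems, Oxford University Press, 1990, p. 219.

[18] C. D. Lorenz, R. M. Ziff, J. Phys. A 31 (1998) 8147.

[19] H. Lammert, M. Kunow, A. Heuer, Phys. Rev. Lett. 90 (2003) 215901.
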